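\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Plurality Dynamics in Transitive Expanders\\ Can Elect the Least Popular Opinion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider networks whose agents choose among three or more opinions. Initial opinions are independent and identically distributed, and in every round each agent adopts the opinion most common among her neighbors. With two opinions, Mossel, Neeman and Tamuz showed that on any large vertex-transitive graph the more likely opinion wins a final vote with high probability.

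We prove that this fails with three opinions. There are bounded-degree Cayley graphs, with arbitrarily strong spectral expansion, on which the dynamics reach unanimity on the \emph{least} likely opinion with high probability, however ties are broken. In degree $d$, the initial probabilities differ by order $1/\sqrt d$. This matches the bias required by the unanimity theorem of Mossel, Neeman and Tamuz for expanders, and so settles, for three or more opinions, their question of whether its dependence on $d$ is tight.
\end{abstract}

\section{Introduction}

People seldom vote on first impressions alone. A voter choosing among three candidates may start out with a view of her own, but she then talks to her friends and tends to drift toward the candidate that most of them favor. If first impressions are independent, and the best candidate is the most likely one, then an immediate vote picks the best candidate by the law of large numbers. Conversation correlates the votes, and it can undo this guarantee.

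The simplest model of such conversation is \emph{plurality dynamics}. Every agent draws an initial opinion independently from a common distribution. In each round, all agents simultaneously switch to the opinion held by the largest number of their neighbors. With two opinions this is the well-studied \emph{majority dynamics}.

Some networks mislead their members because a few agents have outsized influence~\cite{Berger01,MNT14}. One would hope that this is the only thing that can go wrong. Indeed, no agent is special in a vertex-transitive graph, and a single round of plurality only helps the leading opinion. For two opinions the hope is justified. Mossel, Neeman and Tamuz~\cite{MNT14} prove that on a large transitive graph, a vote held after any number of rounds picks the more likely opinion with high probability.

They also prove a theorem for any number $q$ of opinions. Consider a $d$-regular graph whose nontrivial eigenvalues are at most $3d/16$ in absolute value. If one opinion is more likely than every other by $C\sqrt{(\log q)/d}$, for a suitable constant $C$, then with high probability that opinion becomes unanimous. They leave open whether the dependence on $d$ is tight. They point out that with two opinions and large girth a much smaller bias suffices, by work of Kanoria and Montanari~\cite{KM11}.

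This paper asks what three opinions can do below that threshold, in networks that are both perfectly symmetric and very well connected.

\subsection{Our Results and Techniques}

Write $\lambda(G)$ for the largest absolute value of a nontrivial adjacency eigenvalue of a regular graph $G$. We prove the following.

\begin{theorem}\label{thm:main}
For every $\lambda_0>0$ there is a $c>0$ such that, for infinitely many $d$, there exist:
\begin{itemize}
\item a distribution $p$ on $\{1,2,3\}$ with $p_1-p_2\ge c/\sqrt d$ and $p_2-p_3\ge c/\sqrt d$, and
\item simple $d$-regular Cayley graphs $G$ on arbitrarily many vertices $n$, with $\lambda(G)\le\lambda_0d$,
\end{itemize}
with the following property. With probability $1-O(1/n)$, plurality dynamics on $G$ started from $p$ reach unanimity on opinion $3$ within $O(\log n)$ rounds, however ties are broken.

For each such $d$ and each $q\ge3$, the same holds for all distributions on $q$ opinions that are sufficiently close to $p$.
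\end{theorem}

Three consequences are immediate.

\begin{corollary}\label{cor:main}
Fix $q\ge 3$.
\begin{itemize}
\item Transitivity does not guarantee that the most likely opinion wins a final vote, even in bounded-degree expanders. It can lose with probability $1-o(1)$.
\item The factor $d^{-1/2}$ in the unanimity theorem of~\cite{MNT14} cannot be replaced by any $o(d^{-1/2})$, even for Cayley graphs.
\item No cleverer election rule repairs the damage. If the three probabilities $p_1,p_2,p_3$ are assigned to three opinions in a uniformly random order, the final state reveals only which opinion came last. Any rule applied to that state finds the most likely opinion with probability at most $1/2+o(1)$.
\end{itemize}
\end{corollary}

\paragraph*{Where Prior Tools Stop.}
The theorem for transitive graphs rests on monotonicity: if an opinion wins, it still wins after gaining some initial supporters. Sharp threshold theorems~\cite{FK96,KM15} then do the rest. A single round of plurality is monotone in this sense for every $q$. It is asserted in~\cite[Section~2.2]{MNT14} that the property passes to any composition of fair and monotone rounds, which would extend the result to every $q$. This is correct for $q=2$, but not for $q\ge3$. When an agent switches from $B$ to $A$, a neighbor may move from $B$ to $C$, which is a change that monotonicity does not cover. The theorem of~\cite{MNT14} about monotone functions is unaffected, as is its application to two opinions. Theorem~\ref{thm:main} shows that for three opinions the gap cannot be closed by another argument.

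The threshold $1/\sqrt d$ still calls for a new idea. Small non-monotone examples are easy to draw, but a transitive graph has no room for a dedicated gadget. Any configuration that punishes the leader occurs alongside a vast number of configurations that may reward it.

\paragraph*{New Tools.}
Our starting point is an \emph{inverter}. Plurality can pass along the following chain of switches, each one causing the next:
\[
(B\to A)\quad\Longrightarrow\quad(C\to A)\quad\Longrightarrow\quad(C\to B)\quad\Longrightarrow\quad(A\to B).
\]
This is the familiar way of swapping two values through a spare register. Attaching several agents to the last step makes a gain for $A$ turn into a larger gain for $B$.

The main step is to make the inverter the \emph{only} configuration that responds to the initial bias. We place it inside a weighted Cayley graph and choose the weights in general position subject to one linear equation, which says that the inverter's first agent is exactly tied. With three opinions, the coefficients of such an equation spell out the entire configuration. So a tie occurs nowhere else, and a faint signal about which opinion is ahead acts through inverters alone. In Section~\ref{sec:reverse}, a few inverters fire and put opinion $3$ slightly in the lead. The many inverters that have not fired then amplify this lead until it takes over. Section~\ref{sec:wrap} replaces the weights by a simple graph.

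Our constants are extreme: $c$ is tiny and $d$ is huge. The examples are engineered, and they say nothing about two opinions or about asynchronous updates. We expect typical graphs to behave well.

\begin{conjecture*}
Fix $d\ge3$ and a distribution with a unique most likely opinion. On a random $d$-regular graph, with uniformly random tie-breaking, that opinion wins a plurality vote held after any fixed number of rounds with probability $1-o(1)$.
\end{conjecture*}

\subsection{Related Work}

We mention only the work closest to ours. Mossel and Tamuz~\cite{MT17} survey the area.

\paragraph*{Aggregation and Retention of Information.}
The closest work is~\cite{MNT14}, discussed above. Its examples of failure, like the dynamic monopolies of Berger~\cite{Berger01}, use a bounded set of privileged agents, and the wrong opinion wins with constant probability. With two opinions, monotonicity keeps this probability below $1/2$. Tamuz and Tessler~\cite{TT15} ask whether any rule can recover the better of two opinions from the final state, and prove that one can on infinite transitive graphs of slow growth. Corollary~\ref{cor:main} gives large finite transitive graphs on which no rule recovers the best of three.

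\paragraph*{Trees and Random Graphs.}
Kanoria and Montanari~\cite{KM11} show that, with two opinions on the $d$-regular tree, a bias smaller than any fixed power of $1/d$ leads to consensus when $d$ is large. For two opinions on Erd\H{o}s--R\'enyi graphs, see~\cite{BCOTT16,GS26}. Chellig and Fountoulakis~\cite{CF23} prove unanimity for three or more opinions on sufficiently dense random graphs. As is usual in that line of work, we treat the first round with the central limit theorem.

\paragraph*{Plurality Consensus.}
Distributed computing studies rules in which each agent samples a few random neighbors per round. These rules find the initial plurality, given a suitable lead, on complete graphs~\cite{BCNPST17} and on good expanders~\cite{CRRS17}. They draw fresh randomness in every round, whereas our agents always consult all of their neighbors.

\section{Model and Preliminaries}\label{sec:prelim}

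Let $G$ be a simple $d$-regular graph on $n$ vertices, and let $[q]=\{1,\dots,q\}$. The initial opinions $X^0(v)\in[q]$ are i.i.d.\ with distribution $p$. The opinion $X^{t+1}(v)$ is one that appears most often among $\{X^t(u):u\sim v\}$. Ties may be broken arbitrarily, even by an adversary.\footnote{Letting $v$ count its own opinion changes each count by at most one, which affects none of our estimates.} Until the end of Section~\ref{sec:wrap} we take $q=3$. We write $\e_1,\e_2,\e_3$ for the standard basis of $\R^3$.

\subsection{Expansion and Tools from Prior Work}

The following fact is immediate from the definition of $\lambda(G)$.

\begin{fact}\label{fact:mix}
If $f$ is a real function on the vertices with average $\bar f$, then
\[
\sum_v\Big(\sum_{u\sim v}f(u)-d\bar f\Big)^2\le\lambda(G)^2\sum_vf(v)^2.
\]
\end{fact}

We finish our proof with the expansion argument of~\cite{MNT14}, in the form below. A proof is included in Appendix~\ref{app:prelim}.

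\begin{lemma}\label{lem:finish}
Suppose that $\lambda(G)\le d/8$, and that at some round at most $n/8$ vertices hold an opinion other than $3$. Then all vertices hold opinion $3$ after $O(\log n)$ further rounds.
\end{lemma}

The only substantial outside result we use is the existence of Ramanujan Cayley graphs.

\begin{theorem}[\cite{LPS88}]\label{thm:lps}
For every prime $\ell\equiv1\pmod4$ there are arbitrarily large finite groups $H$, with symmetric generating sets $Q\not\ni1$ of size $\ell+1$, such that $\lambda(\mathrm{Cay}(H,Q))\le2\sqrt\ell$.
\end{theorem}

\section{Key Concepts}\label{sec:concepts}

Our graphs consist of many copies of one weighted graph, with each site blown up into a large cloud of vertices. Additional remote edges join different copies. After two rounds each cloud is nearly unanimous, and the remote edges act as a poll of the whole population. This section defines the resulting limit process, which is a finite object. We justify the limit in Section~\ref{sec:wrap}.

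\begin{definition}
A \emph{weighted system} is a group $\Gamma=\Z_2^k$ with weights $w:\Gamma\to[0,1]$ whose sum $|w|$ lies in $(0,1]$. Its matrix is $W(g,g')=w(g+g')$. A \emph{pattern} is a map $x:\Gamma\to[3]$. The \emph{score} of opinion $i$ at site $g$ is
\[
s_i(g,x)=\sum_{g'\in\Gamma}w(g')\,\ind[x(g+g')=i].
\]
The \emph{update under a field} $h\in\R^3$ gives each site $g$ the opinion $i$ maximizing $s_i(g,x)+h_i$.
\end{definition}

For a distribution $\nu$ on patterns, let $\rho(\nu)\in\R^3$ list the expected fractions of sites holding each opinion. The next definition describes the state after two rounds. In it, $L>0$ is the total weight of the remote edges and $\theta\in\R^3$ is the rescaled initial bias.

\begin{definition}\label{def:start}
Let $\xi$ and $(Z_g)_{g\in\Gamma}$ be independent standard Gaussian vectors in $\R^3$, and put $\sigma^2=L+\sum_gw(g)(1-w(g))$. For $y\in\R^3$, let $\Phi_i(y)$ be the probability that the largest coordinate of $y+\sigma\xi$ is the $i$th. Set
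\[
Y_g=\theta+\sum_{g'}W(g,g')Z_{g'},\qquad \rho^1=\E\,\Phi(Y_0),\qquad U_g=\sum_{g'}W(g,g')\Phi(Y_{g'})+L\rho^1.
\]
Then $\nu(w,L,\theta)$ is the law of the pattern that gives each $g$ the index of the largest coordinate of $U_g$.
\end{definition}

Informally, $Z_g$ is the initial fluctuation of cloud $g$, and $\Phi(Y_g)$ is the composition of that cloud after one round. We need only the following qualitative properties, proved in Appendix~\ref{app:concepts}.

\begin{lemma}\label{lem:start}
\leavevmode
\begin{enumerate}
\item[(a)] Almost surely, each $U_g$ has distinct coordinates. The law $\nu(w,L,\theta)$ is continuous in $(w,\theta)$. It is invariant under translations of $\Gamma$, and under every permutation of the opinions that fixes $\theta$.
\item[(b)] If $\theta=(0,0,-t)$ with $t>0$, then $\rho=\rho(\nu(w,L,\theta))$ satisfies $\rho_1=\rho_2>\rho_3$.
\item[(c)] If $W$ is invertible, then the probability of each pattern under $\nu(w,L,0)$ has a positive limit as $L\to\infty$.
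\end{enumerate}
\end{lemma}

\begin{definition}
The \emph{limit process} starts at round $2$ with $\nu_2=\nu(w,L,\theta)$. For $t\ge2$, $\nu_{t+1}$ is the image of $\nu_t$ under the update with field $L\rho(\nu_t)$. The process is \emph{strict through round $T$} if, for $2\le t<T$, the maximizer in this update is $\nu_t$-almost surely unique at every site.
\end{definition}

\section{Building an Inverter}\label{sec:inverter}

In this section we construct a weighted system in which the only possible tie is at the first site of an inverter. The inverter is described by a group $\Gamma_0$, a nonzero element $\tau\in\Gamma_0$, and a template $\pi:\Gamma_0\to\{A,B,C\}$ with $\pi(0)=B$. A \emph{labeling} is a bijection $\phi:\{A,B,C\}\to[3]$.

\begin{definition}
A pattern $x$ is \emph{poised} at $g$ with labeling $\phi$ if $x(g+g')=\phi(\pi(g'))$ for all $g'\ne\tau$. We call $g$ its \emph{root} and $g+\tau$ its \emph{timer}. When discussing a poised pattern, we abbreviate $\phi(A),\phi(B),\phi(C)$ to $A,B,C$.
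\end{definition}

The timer may hold any opinion, and for now it has no influence on the root. Its purpose is to let the root distinguish round $2$ from all later rounds.

\begin{definition}
The \emph{default step} $\D$ gives each site its top-scoring opinion, except that the root of a poised pattern keeps its opinion.
\end{definition}

Part (a) below shows that $\D$ is well defined. It commutes with translations and with permutations of the opinions.

\begin{proposition}\label{prop:inverter}
There exist a weighted system $(\Gamma_0,w)$, an element $\tau$, a template $\pi$ and a number $\mu\in(0,1/2)$, with $|w|=1/2$, $w(\tau)=0$ and $W$ invertible, such that the following hold.
\begin{enumerate}
\item[(a)] A pattern is poised at no more than one site, and with no more than one labeling. At a root, $A$ and $B$ have equal scores, which exceed the score of $C$ by more than $\mu$. At every other site of every pattern, one opinion leads both others by more than $\mu$.
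\item[(b)] If $x$ is poised, then $\D x$ is $x$ with its timer set to $B$. Moreover, every poised pattern in the image of $\D$ has $B$ at its timer.
\item[(c)] Let $x$ be poised, and let $x^*$ be $\D x$ with the root changed from $B$ to $A$. Three applications of $\D$ to $x^*$ change first one site from $C$ to $A$, then one site from $C$ to $B$, and then three sites from $A$ to $B$. The last pattern is fixed by $\D$. None of $x^*,\D x^*,\D^2x^*,\D^3x^*$ is poised.
\end{enumerate}
\end{proposition}

We say that the root \emph{fires} when it changes from $B$ to $A$. The proof is in Appendix~\ref{app:inverter}. It first uses heavy weights to freeze all but seven sites of the template, and light weights to wire those seven together. A generic perturbation then removes every tie but one.

\section{Reversing the Lead}\label{sec:reverse}

We now use the inverter to hand the population to the least likely opinion.

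\begin{theorem}\label{thm:limit}
For every $L_0$ there exist a weighted system, a number $L\ge L_0$, and a vector $\theta$ with $\theta_1>\theta_2>\theta_3$, such that the limit process is strict through round $8$ and $\nu_8$ is concentrated on the all-$3$ pattern.
\end{theorem}

Two requirements pull against each other. The coupling $L$ must be large, so that a lead for opinion $3$ can eventually overwhelm every site. But an inverter helps the leader before it hurts the leader, and during those rounds the field must stay below $\mu$. We meet both requirements by letting only a tiny fraction of the roots fire at first.

To this end, take the system of Proposition~\ref{prop:inverter} and let $\Gamma=\Gamma_0\times\Z_2^r$. Write $f_1,\dots,f_r$ for the standard generators of $\Z_2^r$. We call the cosets of $\Gamma_0$ \emph{sheets}, and apply the terms of Section~\ref{sec:inverter} to each sheet separately. For small $\beta,\eta,\eps\ge0$, define
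\[
w'(\tau)=\beta,\qquad w'(f_1)=\dots=w'(f_r)=\eta,\qquad w'(0)=w(0)+\beta+r\eta+\eps.
\]
Elsewhere $w'$ equals $w$ on $\Gamma_0$ and vanishes off $\Gamma_0$.

\begin{definition}
Let $g$ be the root of a poised sheet. Put $\chi(A)=0$, $\chi(C)=1$ and $\chi(B)=2$. The \emph{resistance} of $g$ is
\[
R=\eps+\beta\,\chi(x(g+\tau))+\eta\sum_{j=1}^r\chi(x(g+f_j)).
\]
The root is \emph{armed} if its timer and all $r$ sites $g+f_j$ hold $A$.
\end{definition}

\begin{lemma}\label{lem:root}
Suppose that $2\beta+2r\eta+\eps+\max_{i,j}|h_i-h_j|<\mu$. Then the update of $(\Gamma,w')$ under $h$ has a unique maximizer at every non-root site, and there it agrees with $\D$ applied to each sheet. A root fires if $h_A-h_B>R$, and keeps its opinion if $h_A-h_B<R$.
\end{lemma}
\begin{proof}
The added weights sum to $2\beta+2r\eta+\eps$, so neither they nor the field can overturn a lead of more than $\mu$. By Proposition~\ref{prop:inverter}(a), only the contest between $A$ and $B$ at a root remains. Under $w$ it is tied. The weights $\beta$ and $\eta$ add $\beta(1-\chi(x(g+\tau)))$ and $\eta(1-\chi(x(g+f_j)))$ to $s_A-s_B$. The root holds $B$, so its extra self-weight subtracts $\beta+r\eta+\eps$. The total is $-R$.
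\end{proof}

Armed roots have almost no resistance, and they become as rare as we like when $r$ grows. Let $\alpha$ be their density for each labeling. From round $3$ on, every timer holds $B$, so every root has resistance about $2\beta$, and we choose $2\beta\approx6L\alpha$. The process then runs as follows, where $\gamma\gg\alpha$ is the density of roots whose timer starts at $A$, again for each labeling.

\begin{center}
\begin{tabular}{c|l|c}
round & what has just happened & $\rho_3-\rho_1$ (approximately)\\\hline
2 & the clouds have formed & slightly negative\\
3 & armed roots holding opinion $3$ fire & $-3\alpha$\\
4 & $C\to A$ in their sheets & $-3\alpha$\\
5 & $C\to B$ in their sheets & $0$\\
6 & three switches $A\to B$ in their sheets & $9\alpha$\\
7 & all roots with $\phi(A)=3$ fire & at least $3\gamma$\\
8 & the field overwhelms every score & $1$
\end{tabular}
\end{center}

The field first exceeds the resistance $2\beta$ at round $6$, and by then it favors opinion $3$. The roots that fire next are far more numerous. The takeover is complete before their own inverters can act. Appendix~\ref{app:reverse} chooses the parameters and proves Theorem~\ref{thm:limit}.

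\section{Wrapping Up: Simple Cayley Graphs}\label{sec:wrap}

It remains to realize the limit process on an unweighted graph. Fix a weighted system $(\Gamma,w)$ and parameters $L$ and $\theta$. Let $\ell\equiv1\pmod4$ be a large prime, and put $m=\ell^2$ and $K=\Gamma\times\Z_m$. In this section and its appendix, $o(\cdot)$ refers to $\ell\to\infty$.

We first choose two kinds of pseudorandom sets.
\begin{itemize}
\item For each $g\in\Gamma$, choose a symmetric set $S_g\subseteq\Z_m$, with $0\notin S_0$, such that the matrix $M_g(z,z')=\ind[z-z'\in S_g]-w(g)$ has operator norm $o(m)$. Let $S=\{(g,z):z\in S_g\}\subseteq K$.
\item Choose a symmetric set $T\subseteq K$ of size $(L+o(1))\ell$, such that every nontrivial character of $K$ sums to $o(\ell)$ over $T$.
\end{itemize}
Random sets have these properties. Include each pair $\{z,-z\}$ in $S_g$ with probability $w(g)$, and each pair $\{k,-k\}$ in $T$ with probability $L\ell/|K|$. By Bernstein's inequality and a union bound, with high probability all character sums are within $O(\sqrt{m\log m})$ and $O(\sqrt{\ell\log\ell})$ of their means, respectively. Removing $0$ from $S_0$ changes them by at most one.

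\begin{definition}
For $(H,Q)$ as in Theorem~\ref{thm:lps}, let $G$ be the Cayley graph of $K\times H$ with \emph{local} generators $S\times\{1\}$ and \emph{remote} generators $T\times Q$. For $y\in H$, we call $K\times\{y\}$ a \emph{copy} and $\{g\}\times\Z_m\times\{y\}$ a \emph{cloud}.
\end{definition}

The graph $G$ is simple, and its degree $d=(|w|+L+o(1))m$ does not depend on $H$. The remote edges form the tensor product of $\mathrm{Cay}(K,T)$ and $\mathrm{Cay}(H,Q)$. This graph has degree $(L+o(1))m$, and its nontrivial eigenvalues are $o(m)$, uniformly in $H$. Therefore
\begin{equation}\label{eq:lambda}
\lambda(G)\le|S|+o(m)=(|w|+o(1))m\le(1/L+o(1))\,d.
\end{equation}
With $\bar\theta$ the average of the coordinates of $\theta$, we draw the initial opinions from
\begin{equation}\label{eq:p}
p_i=\frac13+\frac{\theta_i-\bar\theta}{(|w|+L)\sqrt{3m}}.
\end{equation}

\begin{proposition}\label{prop:simulate}
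Suppose that the limit process is strict through round $8$ and that $\nu_8$ is concentrated on the all-$3$ pattern. Call a vertex \emph{bad} if, for some way of breaking ties, it holds an opinion other than $3$ at round $8$. Then each vertex of $G$ is bad with probability $o(1)$, uniformly over all $H$ with $|H|\ge m^3$.
\end{proposition}

The proof is in Appendix~\ref{app:wrap}. With it we can prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:limit} with $L_0=1+\max\{8,1/\lambda_0\}$, and build $G$ and $p$ as above. Since $d=\Theta(m)$, equation~\eqref{eq:p} gives $p_1-p_2\ge c/\sqrt d$ and $p_2-p_3\ge c/\sqrt d$ for some $c>0$ independent of $\ell$. Fix any sufficiently large prime $\ell\equiv1\pmod 4$. By~\eqref{eq:lambda}, $\lambda(G)\le\min\{1/8,\lambda_0\}\,d$. By Proposition~\ref{prop:simulate}, each vertex is bad with probability at most $1/20$ whenever $|H|\ge m^3$.

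Whether $v$ is bad depends only on the initial opinions within distance $8$ of $v$, and there are at most $d^9$ of these. So if we replace $p$ by any distribution on $[q]$ within total variation distance $d^{-9}/20$ of it, each vertex is bad with probability at most $1/10$.

Now let $|H|\to\infty$ with $d$ fixed. Each of the events ``$v$ is bad'' is independent of all but a bounded number of the others. By Chebyshev's inequality, at most $n/8$ vertices are bad with probability $1-O(1/n)$. Lemma~\ref{lem:finish} completes the proof.
\end{proof}

\appendix

\section{Omitted Proofs From Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
Let $F$ and $F'$ be the sets of vertices not holding $3$ in two consecutive rounds, with $|F|\le n/8$. Each vertex of $F'$ has at least $d/2$ neighbors in $F$. This exceeds the average $d|F|/n$ by more than $d/4$. Fact~\ref{fact:mix}, applied to the indicator of $F$, gives $|F'|(d/4)^2\le(d/8)^2|F|$. So $|F'|\le|F|/4$, and we iterate.
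\end{proof}

\section{Omitted Proofs From Section~\ref{sec:concepts}}\label{app:concepts}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
(a) The map $\Phi$ is a Gaussian convolution of a bounded function, so it is real-analytic. Hence $(U_g)_i-(U_g)_j$ is a real-analytic function of $Z$. It is not constant, because its limits as $s\to\infty$ along $Z_{g'}\equiv s\e_i$ and along $Z_{g'}\equiv s\e_j$ differ by $2|w|$. Its zero set is therefore null. For fixed $Z$, the vectors $U_g$ are continuous in $(w,\theta)$, so continuity of the law follows by dominated convergence. The symmetries are clear from Definition~\ref{def:start}.

(b) Lowering the third coordinate of $y$ strictly decreases $\Phi_3(y)$ and strictly increases $\Phi_1(y)$ and $\Phi_2(y)$. So for every $Z$ and $i\in\{1,2\}$, the difference $(U_0)_3-(U_0)_i$ is strictly decreasing in $t$. The event that site $0$ receives opinion $3$ therefore shrinks as $t$ grows.

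We check that it loses positive measure. At $Z=0$ and $\theta=0$, the three coordinates of $U_0$ are equal. So at $Z=0$ and $\theta=(0,0,-t)$, opinion $3$ loses strictly. It still does at $Z_{g}\equiv s\e_3$ for small $s>0$. At that same point, opinion $3$ wins strictly when $\theta=0$. Both conditions are open in $Z$. Thus $\rho_3<1/3$, and $\rho_1=\rho_2$ by (a).

(c) The map $\Phi$ depends on $y$ only through $y/\sigma$. It commutes with permutations of the coordinates, and it is unchanged when a constant is added to all of them. Its expansion at the origin therefore has the form
\[
\Phi_i(y)=\tfrac13+b\,(y_i-\bar y)/\sigma+O(|y|^2/\sigma^2),
\]
where $\bar y$ is the average coordinate. Here $b>0$, because Gaussian integration by parts gives $2b/3=\E[\xi_1\ind[\xi_1=\max_i\xi_i]]>0$. For $\theta=0$ the vector $\rho^1$ is uniform. As $L\to\infty$ we have $\sigma\to\infty$, so
\[
\sigma\big((U_g)_i-(U_g)_j\big)\longrightarrow b\,\big((W^2Z)_{g,i}-(W^2Z)_{g,j}\big).
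\]
Since $W^2$ is invertible, $W^2Z$ has an everywhere positive density on $(\R^3)^\Gamma$. So the probability of each pattern converges to a positive limit.
\end{proof}

\section{Omitted Proofs From Section~\ref{sec:inverter}}\label{app:inverter}

\begin{proof}[Proof of Proposition~\ref{prop:inverter}]
We work with unnormalized weights, and rescale to $|w|=1/2$ at the end.

\paragraph*{The template.}
Let $\Gamma_0=\Z_2^{15}$, with basis $k_1,k_2,a_1,\dots,a_5,b_1,\dots,b_7,\tau$. Let $\Lambda$ be the span of all basis elements other than $k_1,k_2$. The \emph{heavy neighbors} of a site $g$ are $g+k_1$ and $g+k_2$. The \emph{square} of $g\in\Lambda$ is the cycle $(g,\ g+k_1,\ g+k_1+k_2,\ g+k_2)$. The squares partition $\Gamma_0$.

Seven sites of $\Lambda$ are \emph{special}. Each has an initial letter and a target letter:
\begin{center}
\begin{tabular}{l|c|c}
site & initial & target\\\hline
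$u_1=0$ & $B$ & $A$\\
$u_2=a_1$ & $C$ & $A$\\
$u_3=a_1+a_2$ & $C$ & $B$\\
$u_4=u_3+a_3,\quad u_5=u_3+a_4,\quad u_6=u_3+a_5$ & $A$ & $B$\\
$u_7=\tau$ & $A$ & $B$
\end{tabular}
\end{center}
The $49$ sites $u_i+b_j$ are distinct from each other and from the special sites. Define $\pi$ on $\Lambda$ as follows. Each $u_i$ gets its initial letter. For $j\ne i$, the site $u_i+b_j$ gets the letter that is neither the initial nor the target letter of $u_i$. The sites $u_i+b_i$ are treated next, and all remaining sites of $\Lambda$ get $A$.

Set $w_0(0)=200$, $w_0(k_1)=w_0(k_2)=100$, and $w_0(a_j)=1$ for all $j$. The \emph{drive} of $u_i$ is the score of its target letter minus the score of its initial letter. For $i\le6$, the sites $u_i+a_j$ contribute a total in $[-5,5]$ to this drive, and the sites $u_i+b_j$ with $j\ne i$ contribute nothing. Give $u_i+b_i$ either the initial or the target letter of $u_i$, and choose $w_0(b_i)\in[0,5.5]$, so that all these contributions sum to $0$ for $i=1$ and to $-1/2$ for $2\le i\le6$. Give $u_7+b_7$ the letter $B$, and set $w_0(b_7)=50$. All other weights are $0$. The weights on the $a_j$ and on $b_1,\dots,b_6$ sum to at most $38$.

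Finally, extend $\pi$ to the squares. In the square of a special site, the other three sites get its target letter. The square of $u_7+b_7$ gets the letters $(B,B,A,C)$, in the order above. Every other square is monochromatic.

\paragraph*{The dynamics near the template.}
Let $w$ be any nonnegative weights with $w(\tau)=0$ and $\sum_g|w(g)-w_0(g)|<1/10$. In any pattern, a site's own letter scores more than $199$. Any other letter scores less than $189$, unless both heavy neighbors hold it. This gives the following rule.
\begin{quote}
($\ast$) A site's own letter is its unique top-scoring letter, unless both heavy neighbors hold the same other letter. In that case the top score belongs to one of these two letters.
\end{quote}

Consider a pattern obtained from $\pi$ by giving $u_7$ any letter and switching some of $u_1,\dots,u_6$ to their targets. By ($\ast$), every non-special site, and every switched site, strictly prefers its own letter. At $u_7$, the letter $B$ scores more than $249$ and the others score less than $239$.

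For an unswitched $u_i$ with $i\le6$, the self-weight cancels the two heavy weights in the drive. So when nothing is switched, the drive under $w_0$ is $0$ at $u_1$ and $-1/2$ at $u_2,\dots,u_6$. The only pairs of special sites joined by a positive $w_0$-weight are $u_1u_2$, $u_2u_3$, $u_3u_4$, $u_3u_5$ and $u_3u_6$. Each of the following switches raises a drive by exactly $1$:
\begin{itemize}
\item the switch $B\to A$ at $u_1$ raises $s_A-s_C$ at $u_2$;
\item the switch $C\to A$ at $u_2$ raises $s_B-s_C$ at $u_3$;
\item the switch $C\to B$ at $u_3$ raises $s_B-s_A$ at $u_4$, $u_5$ and $u_6$.
\end{itemize}
Passing from $w_0$ to $w$ changes each drive by less than $1/10$. So nothing among $u_2,\dots,u_6$ moves while $u_1$ holds $B$. Once $u_1$ is switched, $u_2$, then $u_3$, and then $u_4,u_5,u_6$ switch in three consecutive steps, after which nothing moves. In all of these patterns, no site has a tie for the top score, except possibly $u_1$ while it holds $B$.

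\paragraph*{Isolating the tie.}
For a pattern $x$, a site $g$ and opinions $i\ne j$, regard $s_i(g,x)-s_j(g,x)$ as a linear form in the variables $(w(g'))_{g'\ne\tau}$. Its coefficient at $w(g')$ is $1$, $-1$ or $0$, according as $x(g+g')$ is $i$, $j$ or the third opinion. Let $F$ be the form $s_A(0,\pi)-s_B(0,\pi)$. Then $F(w_0)=0$.

Consider the weights $w$ that are within distance $1/10$ of $w_0$ as above, are positive off $\tau$, and satisfy $F(w)=0$. They form a relatively open subset of the hyperplane $\{F=0\}$. This subset is nonempty: add a small amount to every weight off $\tau$, and then correct $w(0)$, whose coefficient in $F$ is $-1$. A form with coefficients in $\{0,\pm1\}$ vanishes on the whole hyperplane only if it is $0$ or $\pm F$. So we can fix $w$ in this subset at which every other such form is nonzero.

The eigenvalues of $W$ are the values at $w$ of forms whose coefficients are all $\pm1$. These forms differ from $\pm F$, because $\pi$ uses the letter $C$ off $\tau$. Hence $W$ is invertible.

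Suppose that $i$ and $j$ tie for the top score at a site $g$ of a pattern $x$. The corresponding form is not $0$, since then $i$ and $j$ would score $0$ while the third opinion scored $|w|$. So it is $F$, after possibly exchanging $i$ and $j$. Comparing coefficients shows that $x$ is poised at $g$, with $\phi(A)=i$ and $\phi(B)=j$.

Conversely, at a root $A$ and $B$ are tied because $F(w)=0$, and $C$ is strictly behind. We saw that a poised pattern has no tie at any other site, so its root is unique. Its labeling is unique because $\pi$ uses all three letters off $\tau$. As there are finitely many patterns, (a) holds for a small enough $\mu$. The description of the dynamics above gives the first sentence of (b). It also gives (c), where the four patterns are not poised because they have no ties.

\paragraph*{The timer.}
It remains to prove the second sentence of (b). After translating and relabeling, suppose that $\D x$ agrees with $\pi$ off $\tau$. By ($\ast$), a site changes to a letter under $\D$ only if both of its heavy neighbors hold that letter in $x$.

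Let $(v_1,v_2,v_3,v_4)$ be the square of $v_1=u_7+b_7$, which reads $(B,B,A,C)$ in $\D x$. Suppose that $v_1$ changed. Then $x(v_2)=x(v_4)=B$. So $v_4$ changed, to $C$, and hence $x(v_3)=C$. So $v_3$ changed, to $A$, and hence $x(v_2)=A$. This is a contradiction, and therefore $x(u_7+b_7)=B$.

Both heavy neighbors of $u_7$ hold $B$ in $\D x$. Either both held $B$ in $x$, or one of them changed to $B$, which forces $x(u_7)=B$. In either case, $B$ scores more than $249$ at $u_7$ in $x$, and the other letters score less than $239$. Thus $(\D x)(u_7)=B$.
\end{proof}

\section{Omitted Proofs From Section~\ref{sec:reverse}}\label{app:reverse}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $(\Gamma_0,w)$ and $\mu$ be given by Proposition~\ref{prop:inverter}.

\paragraph*{Choosing the parameters.}
Let $\gamma$ be the probability under $\nu(w,L,0)$ that a given site is a root, with a given labeling and with $A$ at its timer. By Lemma~\ref{lem:start}(a), it does not depend on the site or the labeling. By Lemma~\ref{lem:start}(c), we can fix $L\ge L_0$ with $L\gamma\ge1$. Put
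\[
\alpha_0=3^{-r}\gamma,\qquad\beta=3L\alpha_0.
\]
Write $\nu^0=\nu(w',L,0)$. Let $\gamma'$ be the analogue of $\gamma$ under $\nu^0$. Let $\alpha$ be the probability under $\nu^0$ that a given site is an armed root with a given labeling.

If $\eta=\eps=0$, then the sheets are independent under $\nu^0$, and the opinion of each site is uniform. In that case $\alpha=3^{-r}\gamma'$. Moreover, the law of a single sheet depends on $r$ only through $\beta$, so $\gamma'\to\gamma$ as $r\to\infty$. We can therefore fix $r$ so large that $18L\alpha_0<\mu$ and, for $\eta=\eps=0$,
\begin{equation}\label{eq:close}
|\gamma'-\gamma|<\gamma/10,\qquad|\alpha-\alpha_0|<\alpha_0/10.
\end{equation}

We make four more choices, in order. Each is small enough to preserve the strict inequalities already obtained, which is possible by Lemma~\ref{lem:start}(a). Below, $\nu_2=\nu(w',L,\theta)$ and $h=L\rho(\nu_2)$.
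\begin{enumerate}
\item Choose $\eta>0$ with $3r\eta<L\alpha_0$. In particular $\eta<\beta$.
\item Choose $\theta=(0,0,-t)$ with $t>0$, so that the total variation distance $\kappa$ between $\nu_2$ and $\nu^0$ is less than $\alpha_0/10$, and $0<h_i-h_3<\eta$ for $i=1,2$. The lower bound is Lemma~\ref{lem:start}(b).
\item Choose $\eps>0$ with $\eps<h_i-h_3$ for $i=1,2$. We still have $h_1=h_2$, by symmetry.
\item Raise $\theta_1$ slightly above $0$, keeping $|h_1-h_2|<\eps$.
\end{enumerate}
Now $\theta_1>\theta_2>\theta_3$, and $2r\eta+\eps<L\alpha_0$. The weight added to $w$ is less than $7L\alpha_0<\mu$, so $|w'|\le1$. Lemma~\ref{lem:root} applies to any field whose coordinates differ by at most $11L\alpha_0$.

\paragraph*{The intended evolution.}
Define a deterministic evolution of patterns from round $2$ to round $7$. Every step applies $\D$ to each sheet, with two exceptions. In the step from round $2$ to round $3$, the armed roots with $\phi(B)=3$ fire. In the step from round $6$ to round $7$, all roots with $\phi(A)=3$ fire.

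Start this evolution from $\nu^0$, and let $\tilde\rho^t$ be its densities at round $t$. Exchanging opinions $1$ and $2$ is a symmetry, so $\tilde\rho^t_1=\tilde\rho^t_2$. Put
\[
\Delta_t=\tilde\rho^t_3-\tilde\rho^t_1=\tfrac32\big(\tilde\rho^t_3-\tfrac13\big).
\]
If no root ever fired, all densities would remain $1/3$, because $\D$ and $\nu^0$ are symmetric in the opinions. A sheet that fires in the first step would otherwise have stayed at the fixed pattern $\D x$, and Proposition~\ref{prop:inverter}(c) lists exactly how it departs from that pattern. Two labelings have $\phi(B)=3$. So these departures change the density of opinion $3$ by $-2\alpha$, $0$, $+2\alpha$ and $+6\alpha$ in the first four steps. Hence
\[
\Delta_3=\Delta_4=-3\alpha,\qquad\Delta_5=0,\qquad\Delta_6=9\alpha.
\]
In the last step, those sheets stay fixed, and every firing adds a site to opinion $3$. A root with $\phi(A)=3$ at round $2$ is still a root at round $6$, by Proposition~\ref{prop:inverter}(b). Two labelings have $\phi(A)=3$, so $\Delta_7\ge3\gamma'$.

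\paragraph*{The limit process follows it.}
We show by induction that each update up to round $7$ is strict and agrees with the intended evolution. If this holds up to round $t$, then every coordinate of $\rho(\nu_t)$ is within $\kappa$ of the corresponding coordinate of $\tilde\rho^t$. So by~\eqref{eq:close}, for $3\le t\le6$ the coordinates of the field differ by at most $L(9\alpha+2\kappa)<11L\alpha_0$. At $t=2$ they differ by less than $\eta$. Lemma~\ref{lem:root} therefore applies, and we only need to check the roots.

\emph{The update at $t=2$.} A root that is not armed has resistance at least $\eps+\eta$, so it does not fire. An armed root has resistance $\eps$. If $\phi(B)=3$, then $h_A-h_B>\eps$ and it fires. Otherwise $h_A-h_B<\eps$ and it does not.

\emph{The updates at $t=3,4,5$.} In the previous step, each sheet either followed $\D$ or fired, and a sheet that has just fired is not poised. By Proposition~\ref{prop:inverter}(b), every timer now holds $B$. So every resistance satisfies
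\begin{equation}\label{eq:R}
6L\alpha_0=2\beta\le R\le2\beta+2r\eta+\eps<7L\alpha_0.
\end{equation}
The coordinates of the field differ by at most $L(3\alpha+2\kappa)<3.5L\alpha_0$. No root fires.

\emph{The update at $t=6$.} The bounds~\eqref{eq:R} hold for the same reason. Now $h_3-h_i\ge L(9\alpha-2\kappa)>7.9L\alpha_0$ for $i=1,2$, while $|h_1-h_2|\le2L\kappa<L\alpha_0$. So exactly the roots with $\phi(A)=3$ fire.

This completes the induction. At round $7$, for $i=1,2$, the field satisfies
\[
h_3-h_i\ge L(3\gamma'-2\kappa)>2.5L\gamma>1\ge|w'|.
\]
It exceeds every difference of scores, so at round $8$ every site strictly takes opinion $3$.
\end{proof}

\section{Omitted Proofs From Section~\ref{sec:wrap}}\label{app:wrap}

\begin{proof}[Proof of Proposition~\ref{prop:simulate}]
Fix an arbitrary choice of $H$ with $|H|\ge m^3$ for each $\ell$. Convergence along every such sequence gives the claimed uniformity. Every construction below commutes with translations of $K\times H$, so all vertices behave alike.

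\paragraph*{The first round.}
Put $\omega(u)=\sqrt{3/m}\,(\e_{X^0(u)}-p)$. These vectors are i.i.d., centered, and of size $O(m^{-1/2})$. The covariance of $\sqrt m\,\omega(u)$ converges to that of a standard Gaussian vector in $\R^3$ with its average coordinate subtracted. Adding a constant to all three coordinates affects neither $\Phi$ nor the position of a maximum, so we identify vectors that differ in this way.

Fix a copy $y$, and let $\zeta_g=\sum_z\omega(g,z,y)$. Define $Y_g$ and $U_g$ by the formulas of Definition~\ref{def:start}, with $\zeta$ in place of $Z$ and with the same constant $\rho^1$. Let $N(v)\in\R^3$ count the initial opinions of the neighbors of $v=(g,z,y)$. By~\eqref{eq:p},
\[
\sqrt{3/m}\;N(v)=Y_g+V_v+o(1),
\]
where the error is deterministic and
\[
V_v=\sum_{g',z'}M_{g+g'}(z,z')\,\omega(g',z',y)+\sum_{u\text{ a remote neighbor of }v}\omega(u).
\]

We compute the covariances. Each row of $M_g$ sums to $o(m)$, and its squared entries sum to $w(g)(1-w(g))m+o(m)$. The remote neighbors of $v$ number $(L+o(1))m$, and they lie outside the copy. So $V_v$ is asymptotically uncorrelated with $\zeta$, and it has the asymptotic covariance of $\sigma\xi$.

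Now let $\tilde v=(g,\tilde z,y)$ be another vertex of the same cloud. The covariance of $V_v$ and $V_{\tilde v}$ is bounded by a constant times
\[
\frac1m\Big(\sum_{g'}\big|M_{g'}^2(z,\tilde z)\big|+\#\{\text{common remote neighbors of }v,\tilde v\}\Big).
\]
The Frobenius norm of $M_{g'}^2$ is at most the operator norm of $M_{g'}$ times its Frobenius norm, which is $o(m)\cdot m$. So the average of $|M_{g'}^2(z,\tilde z)|$ over all pairs is $o(m)$. The number of common remote neighbors averages at most $|Q||T|^2/m=o(m)$. Hence the covariance is $o(1)$ for all but $o(m^2)$ of the pairs $(z,\tilde z)$.

For the remaining pairs, the Lindeberg central limit theorem shows that $(\zeta,V_v,V_{\tilde v})$ converges in law to $(Z,\sigma\xi,\sigma\tilde\xi)$, where $\tilde\xi$ is an independent copy of $\xi$. Likewise, $(\zeta,V_v)$ converges to $(Z,\sigma\xi)$ for every $v$.

Let $\hat X^1(v)$ be the index of the largest coordinate of $N(v)$. Here and below, our predictions break ties by the smallest index. The limit law has no ties, so a tie at $v$ has probability $o(1)$, and the law of $\hat X^1(v)$ tends to $\rho^1$. In the limit, $V_v$ and $V_{\tilde v}$ are independent given $\zeta$. So for the remaining pairs,
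\[
\E\Big[\big(\ind[\hat X^1(v)=i]-\Phi_i(Y_g)\big)\big(\ind[\hat X^1(\tilde v)=i]-\Phi_i(Y_g)\big)\Big]=o(1).
\]
Averaging over all pairs gives
\begin{equation}\label{eq:cloud}
\frac1m\sum_z\e_{\hat X^1(g,z,y)}-\Phi(Y_g)\longrightarrow0\quad\text{in probability}.
\end{equation}

\paragraph*{Predicting later rounds.}
In each copy, let $x^2$ be the pattern that gives $g$ the index of the largest coordinate of $U_g$. Let $x^{t+1}$ be the update of $x^t$ under the field $L\rho(\nu_t)$. For $t\ge2$, set $\hat X^t(g,z,y)=x^t(g)$, using the patterns of copy $y$. These predictions are independent across copies. By Lemma~\ref{lem:start}(a), the law of $x^2$ tends to $\nu_2$. Hence the law of $x^t$ tends to $\nu_t$ for $t\le8$.

For $v=(g,z,y)$, put $P^1=U_g$, and put $P^t=(s_i(g,x^t))_{i}+L\rho(\nu_t)$ for $t\ge2$. Thus $\hat X^{t+1}(v)$ is the index of the largest coordinate of $P^t$. We claim that, for $1\le t\le7$,
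\begin{equation}\label{eq:count}
\frac1m\sum_{u\sim v}\e_{\hat X^t(u)}-P^t\longrightarrow0\quad\text{in probability}.
\end{equation}

Consider first the local neighbors. For $t\ge2$ the predictions are constant on clouds, and $|S_{g'}|=(w(g')+o(1))m$. So these neighbors contribute the scores $s_i(g,x^t)$, up to $o(1)$. For $t=1$, let $\psi(z')=\ind[\hat X^1(g',z',y)=i]$. The number of neighbors of $v$ in cloud $g'$ that are predicted to hold $i$ is
\[
w(g+g')\sum_{z'}\psi(z')+(M_{g+g'}\psi)(z).
\]
The square of the last term averages to $o(m^2)$ over $z$, by the bound on the operator norm. By symmetry its expectation is $o(m^2)$ for each $z$. Together with~\eqref{eq:cloud}, this shows that the local neighbors contribute $\sum_{g'}W(g,g')\Phi(Y_{g'})$, up to $o(1)$ in probability.

Next consider the remote neighbors. Write $\rho^t=\rho(\nu_t)$ for $t\ge2$. The fraction of all vertices with $\hat X^t=i$ has mean $\rho^t_i+o(1)$. Each prediction is independent of all but $O(m^2)$ of the others, and $n\ge m^3$, so this fraction has variance $o(1)$. Apply Fact~\ref{fact:mix} to the remote graph, whose nontrivial eigenvalues are $o(m)$, and use symmetry again. It follows that the remote neighbors of $v$ contribute $L\rho^t$, up to $o(1)$ in probability. This proves~\eqref{eq:count}.

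\paragraph*{The predictions are accurate.}
Let $E^t$ be the set of vertices $u$ such that $X^t(u)\ne\hat X^t(u)$ for some way of breaking ties. We show by induction that $\Pr[v\in E^t]=o(1)$ for $t\le8$. For $t=1$ this holds because ties are unlikely.

Suppose it holds for some $t\le7$. The expected number of neighbors of $v$ in $E^t$ is $o(m)$. By Markov's inequality and~\eqref{eq:count}, with probability $1-o(1)$ the true counts at $v$ in round $t$, divided by $m$, are within $o(1)$ of $P^t$, simultaneously for all ways of breaking ties. The vector $P^t$ converges in law to a vector whose largest coordinate is almost surely unique. This follows from Lemma~\ref{lem:start}(a) when $t=1$, and from strictness when $t\ge2$. So with probability $1-o(1)$, the true counts have a unique maximum, attained at $\hat X^{t+1}(v)$. That is, $\Pr[v\in E^{t+1}]=o(1)$.

Finally, $\hat X^8(v)=3$ with probability $1-o(1)$, because the law of $x^8$ tends to $\nu_8$. So $v$ is bad with probability $o(1)$.
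\end{proof}

\end{document}
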